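\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cpt}{\textnormal{cpt}}
\newcommand{\ch}{\textnormal{ch}}
\newcommand{\Td}{\textnormal{Td}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\CS}{\textnormal{CS}}
\newcommand{\APL}{A_{\textnormal{PL}}}
\newenvironment{prf}[1][Proof]{\par\noindent\textsc{#1:} }{\hfill$\square$\par\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rmk}[Theorem]{Remark}

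\title{\bf Twisted differential K-characters\\ on embedded D-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the twisted differential K-theory of any oriented manifold $X$, with any $B$-field, is the group of Cheeger-Simons characters on closed hypersurfaces embedded in $X \times \R$ or $X \times \R^{2}$, according to the degree, and endowed with twisted bundles of finite rank. A character is only required to be additive and to satisfy the Stokes formula on embedded cobordisms. No Gysin relation or vector bundle modification is imposed, and $X$ need be neither compact nor simply connected. The main step is topological: on $X \times \R$, every compactly supported twisted K-class is supported in a region where the $H$-flux is exact. It follows that, for $X$ compact, a single anomaly-free hypersurface carries all of the twisted K-homology, whatever the dimension of $X$. We also show that the auxiliary directions cannot be removed.
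\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In \cite{FRB} Ferrari Ruffino and Rocha Barriga described the Ramond-Ramond fields in a $B$-field background through their holonomy. Their main theorem \cite[Theorem 4.16]{FRB} identifies the twisted differential K-theory of a compact simply connected manifold $X$ with a group of Cheeger-Simons characters. The cycles are simply connected manifolds of every dimension, with an arbitrary map to $X$ and an arbitrary twisted differential K-class, and a character must be compatible with the Gysin map of every submersion. A D-brane is a much more special object \cite[Section 5.2]{FRB}. It is embedded, and its Chan-Paton bundle has finite rank, so that the $H$-flux is exact on it \cite{FW, Kapustin}. When $H$ is not exact on $X$, it is not clear that such objects detect the fields, nor which relations among them have to be imposed.

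The other descriptions known to us also rely on abstract manifolds mapping to $X$. Without twisting, K-characters were studied in \cite{BM, FR, SS, Yamashita}. There the cycles have unbounded dimension, and one imposes a relation that changes it, such as the vector bundle modification of Baum and Douglas \cite{BD}. Twisted geometric cycles of this kind were introduced by Wang \cite{Wang} and by Baum, Carey and Wang \cite{BCW}. Khorami's theorem \cite{Khorami} expresses twisted K-homology through a space on which the twist is trivialized, and an isomorphism theorem for the D-cycles of \cite{BCW} has been announced by Baum, Joachim, Khorami and Schick. More recently, Han and Li \cite{HL} evaluated twisted differential K-classes on twisted spin$^{c}$ cycles through eta invariants, obtaining a map to the Anderson dual of twisted bordism. The problem of representing charges by smooth submanifolds is discussed in \cite{ES}.

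Here we prove that embedded branes of finite rank and of one fixed dimension are enough, provided that we add one or two flat directions to $X$. More precisely, let $X$ be any oriented $d$-manifold, with any $B$-field, and fix $k \geq 1$. We consider closed hypersurfaces of $X \times \R^{k}$, endowed with a twisted bundle of finite rank with connection. We obtain the following results.
\begin{itemize}
	\item Modulo direct sum and embedded cobordism \emph{only}, these branes form exactly the twisted K-homology group $K_{d+k-1}$ of $X$ (theorem \ref{ThmHomology}).
	\item The additive functions on them that satisfy the Stokes formula form exactly the twisted differential K-theory group $\hat{K}^{d+k}$ of $X$ (theorem \ref{ThmMain}).
	\item The values $k = 1, 2$ cover the two degrees. In neither degree is it enough to use branes embedded in $X$ itself, even allowing any codimension (proposition \ref{PropSharp}).
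\end{itemize}
Thus the theorem of \cite{FRB} is strengthened in three ways: the hypotheses of compactness and simple connectedness disappear, embedded finite-rank branes determine a field, and the Gysin relation is not needed to reconstruct it.

Everything rests on theorem \ref{ThmSupport}, which states that the twisted K-classes of $X \times \R$ are supported where the twist is torsion. This is empty when the twist is already torsion on $X$, and false in general without the factor $\R$. The rational part of the proof is a twisted form of the classical fact that a suspension is rationally a wedge of spheres. The integral part uses the fibrewise join, a tool due to Schwarz \cite{Schwarz}.

Section \ref{SecReview} lists the known facts that we use. Section \ref{SecSupport} contains the support theorem, from which section \ref{SecChar} deduces the descriptions of K-homology and of differential K-theory. In section \ref{SecBranes} we discuss the Wess-Zumino action and show that the auxiliary directions are necessary.

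%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Brief review of twisted K-theory}\label{SecReview}

Degrees in K-theory are taken modulo $2$, and $I := [0,1]$. A twist and its pull-backs are denoted by the same symbol.

\subsection{Topological framework}

A \emph{twist} is a $\underline{\textnormal{U}}(1)$-valued \v{C}ech $2$-cocycle $\tau$. We call $h \in H^{3}(\,\cdot\,; \Z)$ its class. A $\tau$-twisted bundle is a family of Hermitian bundles $E_{i}$ \emph{of finite rank} on the sets of the cover, with unitary isomorphisms such that $\varphi_{ki}\varphi_{jk}\varphi_{ij} = \tau_{ijk}$. We use the following facts.

\begin{itemize}
	\item[T1.] Twisted K-theory is represented by a parametrized spectrum \cite{AS1, MS}. For a finite CW pair $(Z, D)$, the group $K^{j}_{\tau}(Z, D)$ is finitely generated. It consists of the vertical homotopy classes of sections, vanishing on $D$, of a fibration $\K^{j} \to Z$ with a zero section and with fibre $\Z \times B\textnormal{U}$ or $\textnormal{U}$. The fibrewise rationalization $\K^{j}_{\Q}$ represents $K^{j}_{\tau}(Z, D) \otimes \Q$. The compactly supported groups have extension by zero from open subsets, the exact sequence of a closed subset and the suspension isomorphism, and they vanish on $M \times [0,1)$.
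	\item[T2.] Let $\eta \in \APL^{3}(Z)$ be a closed rational polynomial form representing $h$, and let $H^{\bullet}_{\eta}(Z, D)$ be the cohomology of $d + \eta$ on the forms vanishing on $D$. Filtering by the degree of forms, one sees that a map of pairs inducing an isomorphism in rational cohomology does the same in twisted cohomology. For finite pairs, the Chern character is an isomorphism $K^{\bullet}_{\tau}(Z, D) \otimes \R \simeq H^{\bullet}_{\eta}(Z, D) \otimes \R$, compatible with restrictions \cite[Sections 6--7]{AS2}.
	\item[T3.] A compact manifold $W$, possibly with boundary, carries a $\tau$-twisted bundle of everywhere positive rank if and only if $h$ is torsion on $W$. In this case $K^{0}_{\tau}(W)$ is the Grothendieck group of $\tau$-twisted bundles \cite{AS1, Karoubi}.
\end{itemize}

\begin{Def} A subspace is \emph{admissible} if the restriction of $h$ to it is a torsion class.
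\end{Def}

\paragraph{Hypersurfaces and charges.} Let $\Omega$ be a manifold, possibly with boundary. By a \emph{hypersurface} we always mean a compact, embedded and cooriented submanifold $V \subset \Omega$ of codimension $1$, transverse to $\partial\Omega$ and such that $\partial V = V \cap \partial\Omega$. It may be disconnected or empty. The \emph{charge}
\begin{equation}\label{Charge}
	q \colon K^{\bullet}_{\tau}(V) \to K^{\bullet+1}_{\tau, \cpt}(\Omega)
\end{equation}
is the suspension isomorphism to a tubular neighbourhood $V \times \R$, followed by extension by zero. It commutes with the restriction to the boundary.

\subsection{Differential extension and integration}\label{SecDiff}

Let $X$ be an oriented $d$-manifold without boundary. The $B$-field is a Deligne cocycle $\G = (\zeta, \Lambda, B)$ with curvature $H = dB$, and $d_{H} := d + H\wedge$. We fix local spin structures on $X$, which give a $\{\pm 1\}$-valued cocycle $\epsilon$ representing $w_{2}(X)$, and we set
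\[
	\T := (\epsilon, 0, 0) - \G, \qquad\qquad \tau := \epsilon\,\zeta^{-1}.
\]
This is the twist that the Freed-Witten condition prescribes for Chan-Paton bundles. A compact submanifold is admissible if and only if $H$ is exact on it. With the conventions of \cite[Section 3.2]{FRB}, a $\T$-twisted connection $\nabla$ with local field strengths $F_{i}$ has the Chern form $\ch(\nabla) = \textnormal{Tr}\, e^{F_{i} + B_{i}}$, which satisfies $d\,\ch(\nabla) = H \wedge \ch(\nabla)$.

We also fix an $\epsilon$-twisted differential Thom class of the stable normal bundle of $X$. Its Todd form $\Td$ is closed and even, with constant term $1$. A manifold $W$, with a map $p \colon W \to X$ and a stable isomorphism $TW \simeq p^{*}TX$, inherits this structure. This applies to every hypersurface of $X \times \R^{l}$, where $p$ is the projection.

\paragraph{Duality.} Poincar\'e duality identifies the twisted K-homology group $K_{j}(X, \zeta)$ with $K^{d-j}_{\tau, \cpt}(X)$. For $\Gamma = \R$ and $\Gamma = \R/\Z$, product and integration give an isomorphism
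\begin{equation}\label{Duality}
	K^{j}_{\zeta}(X; \Gamma) \overset{\simeq}\longrightarrow \Hom\bigl(K^{d-j}_{\tau, \cpt}(X), \Gamma\bigr).
\end{equation}
This is Poincar\'e-Pontryagin duality (cf.\ \cite{FMS, Wang}). It holds on $\R^{d}$ by Bott periodicity, hence in general by the usual Mayer-Vietoris argument, since $\Gamma$ is divisible.

Let $V \subset X \times \R^{l}$ be a hypersurface with a twisted bundle $E$, so that $q[E] \in K^{1}_{\tau, \cpt}(X \times \R^{l}) \simeq K^{1-l}_{\tau, \cpt}(X)$. By the projection formula, the pairing of a class $\alpha$ with $q[E]$ is the K-theoretical integral of $[E] \cdot p^{*}\alpha$ over $V$, up to a sign that only depends on the degrees. If $\Gamma = \R$ and $\alpha$ is represented by a $d_{H}$-closed form $\omega$, this integral is
\begin{equation}\label{RealPairing}
	\int_{V} \ch(\nabla) \wedge p^{*}(\Td \wedge \omega).
\end{equation}

\paragraph{Differential K-theory.} We need the following standard properties of $\hat{K}^{\bullet}_{\G}$, and no other feature of a specific model. See \cite{BN, GS} for the groups, their exact sequences and the product, \cite{Park} for the classes of twisted bundles with connection, and \cite{FL} and \cite[Sections 3--4.1]{FRB} for the integration.
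\begin{itemize}
	\item[D1.] The curvature $R$ fits into a natural exact sequence
	\[
		0 \to K^{n-1}_{\zeta}(X; \R/\Z) \to \hat{K}^{n}_{\G}(X) \overset{R}\longrightarrow \Omega^{n \bmod 2}_{H\textnormal{-cl}}(X) \to K^{n}_{\zeta}(X; \R/\Z),
	\]
	the last map being the reduction modulo $\Z$ of the twisted de Rham class.
	\item[D2.] A $\T$-twisted bundle with connection $(E, \nabla)$ on $W$ defines a homomorphism
	\[
		[E, \nabla] \cdot \; \colon \hat{K}^{n}_{\G}(W) \to \hat{K}^{n}_{(\epsilon, 0, 0)}(W),
	\]
	which is natural in $W$ and additive in $(E, \nabla)$. It multiplies the curvature by $\ch(\nabla)$, and on flat classes it is the topological product with $[E]$.
	\item[D3.] For a closed $(n-1)$-manifold $W$, with $TW \simeq p^{*}TX$ stably, there is a homomorphism $\int_{W} \colon \hat{K}^{n}_{(\epsilon, 0, 0)}(W) \to \R/\Z$, additive under disjoint union. On flat classes it is the topological integral. If $W = \partial V$, with all of the data extending to $V$, then $\int_{W} \hat{\gamma}\vert_{W} = \int_{V} p^{*}\Td \wedge R(\hat{\gamma})$ modulo $\Z$.
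\end{itemize}
These three properties enter only in theorem \ref{ThmMain} and its applications.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Supports of twisted K-classes}\label{SecSupport}

In this section $\tau$ is any twist. Given a finite simplicial pair $(Y, Y_{0})$ with a twist on $Y$, we set
\[
	Z := Y \times I, \qquad\qquad D := (Y \times \partial I) \cup (Y_{0} \times I).
\]
A \emph{subpolyhedron} is a subcomplex of some subdivision.

\begin{Theorem}\label{ThmSupport} There are subpolyhedra $U$ and $C$, with $Z = U \cup C$ and $D \subset C$, such that $U$ is admissible and the restriction $K^{\bullet}_{\tau}(Z, D) \to K^{\bullet}_{\tau}(C, D)$ vanishes.
\end{Theorem}

We first obtain this statement up to torsion, and then we remove the torsion.

\subsection{Rational version}

We use the realization theorem of Sullivan \cite{BG}, \cite[Section 17]{FHT}. Let $\M$ be a Sullivan algebra of finite type with generators of degree at least $2$. Then there is a simply connected Kan complex $\langle \M \rangle$, whose homotopy groups and reduced integral homology groups are $\Q$-vector spaces, with a quasi-isomorphism $\M \to \APL\langle \M \rangle$. Simplicial maps $Z \to \langle \M \rangle$ correspond to morphisms $\M \to \APL(Z)$. By T2, we can pass freely from a simplicial set to the singular complex of its geometric realization.

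\begin{Lemma}\label{LemmaRational} Suppose that $Y$ is connected and that $h$ has infinite order. There are subpolyhedra $U$ and $C$, with $Z = U \cup C$ and $D \subset C$, such that $U$ is admissible, $C$ is connected and the image of $K^{\bullet}_{\tau}(Z, D) \to K^{\bullet}_{\tau}(C, D)$ is a torsion group.
\end{Lemma}

\begin{prf} We argue in four steps.

\texttt{Step I.} \emph{An algebraic model.} We fix a closed form $\eta \in \APL^{3}(Y)$ representing $h$. We choose finitely many $(d+\eta)$-closed forms $\omega^{a} \in \APL(Y, Y_{0})$, each one even or odd, whose classes span $H^{\bullet}_{\eta}(Y, Y_{0})$. The component of degree $0$ of $\omega^{a}$ is a constant $c$ such that $c\eta$ is exact, hence $c = 0$. We can therefore write $\omega^{a} = \sum_{i \geq 0} \omega^{a}_{i}$, where $\omega^{a}_{i}$ has degree $e_{a} + 2i$ with $e_{a} \in \{1, 2\}$, and
\[
	d\omega^{a}_{0} = 0, \qquad\qquad d\omega^{a}_{i+1} = -\eta \wedge \omega^{a}_{i}.
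\]
Let $t$ be the coordinate of $I$. The map $\omega \mapsto \omega \wedge dt$ induces an isomorphism from the ordinary cohomology of $(Y, Y_{0})$ to that of $(Z, D)$. By the filtration argument of T2, the forms $\omega^{a} \wedge dt$ span $H^{\bullet}_{\eta}(Z, D)$.

Let $\M_{0}$ be the free graded-commutative algebra on a generator $x$ of degree $3$ and generators $\theta^{a}_{i}$ of degree $e_{a} + 2i + 1$, with
\[
	dx = 0, \qquad\quad d\theta^{a}_{0} = 0, \qquad\quad d\theta^{a}_{i+1} = -x\,\theta^{a}_{i}.
\]
Let $\E$ be its quotient by the ideal generated by the products $\theta^{a}_{i}\theta^{b}_{j}$. Since $dt \wedge dt = 0$, we have a morphism of differential algebras
\begin{equation}\label{Psi}
	\E \to \APL(Z), \qquad\quad x \mapsto \eta, \qquad \theta^{a}_{i} \mapsto \omega^{a}_{i} \wedge dt.
\end{equation}
This is where the factor $I$ is essential. The elements $1$, $x$, $\theta^{a}_{i}$ and $x\theta^{a}_{i}$ form a basis of $\E$. Hence its cohomology has the basis $1$, $x$, $\theta^{a}_{0}$, and in positive degrees it is concentrated in degrees $2$ and $3$.

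\texttt{Step II.} \emph{A map to a wedge.} We factor $\M_{0} \to \E$ as a minimal relative Sullivan extension $\M_{0} \subset \M$ followed by a quasi-isomorphism $\M \to \E$. Since $\M_{0} \to \E$ is an isomorphism up to degree $3$, the algebra $\M$ has finite type and generators of degree at least $2$. We set $T := \langle \M \rangle$.

Sending every $\theta^{a}_{i}$ to $0$, we get a surjection from $\E$, hence from $\M$, to the exterior algebra on $x$. It defines a subcomplex $S \subset T$, which is a $K(\Q, 3)$ and on which the forms $\theta^{a}_{i}$ vanish. The morphism \eqref{Psi} defines a map $\phi \colon Z \to T$. Since the forms $\omega^{a}_{i} \wedge dt$ vanish on $D$, we have $\phi(D) \subset S$.

The group $\tilde{H}_{\bullet}(T; \Z)$ is the $\Q$-vector space with basis dual to $x$ and the $\theta^{a}_{0}$. The subspace $S$ accounts for the element dual to $x$. As $T$ is simply connected, the Hurewicz map is surjective in degrees $2$ and $3$. We can thus find a wedge $T_{1}$ of rational spheres of dimension $2$ and $3$, and a map $T_{1} \to T$ that accounts for the remaining basis elements. In particular, $x$ vanishes in the cohomology of $T_{1}$. The map $S \vee T_{1} \to T$ is a homology isomorphism between simply connected complexes, hence a homotopy equivalence relative to $S$. Therefore $\phi$ is homotopic, relative to $D$, to the composition of this equivalence with a map $\phi' \colon Z \to S \vee T_{1}$ such that $\phi'(D) \subset S$.

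\texttt{Step III.} \emph{The cover.} We choose open neighbourhoods of $S$ and of $T_{1}$ in $S \vee T_{1}$ that strongly deformation retract onto them. We subdivide $Z$ so that $\phi'$ sends each simplex into one of the two. Let $U$ be the union of the simplices sent into the neighbourhood of $T_{1}$. Since $h = \phi^{*}x$ rationally, $U$ is admissible.

Let $C$ be the union of the simplices sent into the neighbourhood of $S$, together with the whole $1$-skeleton of the subdivision. It is connected, it contains $D$, and $Z = U \cup C$. On the simplices of the first kind, $\phi$ can be deformed into $S$ relative to $D$. The deformation extends to the added vertices and edges, since the pair $(T, S)$ is $1$-connected. Thus $\phi\vert_{C}$ is homotopic, relative to $D$, to a map with values in $S$.

\texttt{Step IV.} \emph{Vanishing on $C$.} The series $\Theta^{a} := \sum_{i} \theta^{a}_{i}$ is a $(d+x)$-closed form on $T$ that vanishes on $S$, and $\phi^{*}\Theta^{a} = \omega^{a} \wedge dt$. We pull back $x$ and $\Theta^{a}$ along the homotopy of step III, getting a twisted cohomology class of $(C \times I, D \times I)$. It vanishes at one end. By T2 the restrictions to the two ends are isomorphisms, hence it vanishes at the other end too. Therefore $H^{\bullet}_{\eta}(Z, D) \to H^{\bullet}_{\eta}(C, D)$ is zero, and the result follows through the Chern character.
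\end{prf}

\subsection{Removing the torsion}

The \emph{fibrewise join} $Q * \PP$ of two fibrations over the same base is the double mapping cylinder of the two projections of their fibre product. It is a fibration, whose fibre is the join of the fibres \cite{Schwarz, James}. We write its points as $\lambda y + (1-\lambda)y'$, with $y \in Q$, $y' \in \PP$ and $\lambda \in I$.

\begin{Lemma}\label{LemmaTorsion} Let $Z = U \cup C$ be a cover by subpolyhedra, with $U$ admissible, $C$ connected and $\emptyset \neq D \subset C$. Let $\gamma_{1}, \ldots, \gamma_{r}$ be homogeneous torsion classes in $K^{\bullet}_{\tau}(C, D)$. There is a cover $Z = U' \cup C'$ by subpolyhedra, with $U'$ admissible and $D \subset C' \subset C$, such that every $\gamma_{a}$ vanishes in $K^{\bullet}_{\tau}(C', D)$.
\end{Lemma}

\begin{prf} The two conditions to be achieved are expressed by sections of two fibrations.

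\texttt{Step I.} \emph{The fibrations.} Let $Q \to Z$ be the pull-back of the path fibration of $K(\Q, 3)$ along a map classifying $h$. Its fibre is $K(\Q, 2)$, and a subpolyhedron is admissible if and only if $Q$ has a section on it.

Let $\K \to C$ be the fibre product of the fibrations of T1 in the degrees of $\gamma_{1}, \ldots, \gamma_{r}$, and let $s$ be a section, vanishing on $D$, that represents these classes. We call $\PP \to C$ the fibration whose fibre at $c$ is the space of paths in $\K_{c}$ from $s(c)$ to $0$. We define $\PP_{\Q}$ in the same way from $\K_{\Q}$. Since the classes are torsion, $\PP_{\Q}$ has a section $\sigma$ which is the constant path over $D$.

Let $\PP'_{\Q}$ be the path component of the total space $\PP_{\Q}$ that contains $\sigma(C)$. Its fibres are connected, because it has a section. Let $\PP' \subset \PP$ be its inverse image. Over a point $c \in D$, the map $\PP \to \PP_{\Q}$ is the rationalization of the loop space of $\K_{c}$. Since $\pi_{1}(\K_{c})$ is torsion-free, $\PP' \to \PP'_{\Q}$ is the induced map between the identity components. As $C$ is connected, it follows that over \emph{every} point of $C$ this map is a rational homology isomorphism between connected spaces.

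\texttt{Step II.} \emph{The map $Q * \PP' \to Q * \PP'_{\Q}$ is a weak equivalence on each fibre.} The group $\tilde{H}_{\bullet}(K(\Q, 2); \Z)$ is a $\Q$-vector space. Hence the K\"unneth formula gives, for any space $F$,
\[
	\tilde{H}_{m+1}\bigl(K(\Q, 2) * F; \Z\bigr) \simeq \bigoplus_{i+j=m} \tilde{H}_{i}\bigl(K(\Q, 2); \Q\bigr) \otimes \tilde{H}_{j}(F; \Q).
\]
By step I, our map is an isomorphism in the integral homology of the fibres. These are joins of connected spaces, so they are simply connected, and the claim follows.

\texttt{Step III.} \emph{The new cover.} We choose a section $y$ of $Q$ on a neighbourhood of $U$, and a function $\lambda \colon Z \to I$, supported in that neighbourhood, which is equal to $1$ on $U$. Then $\lambda y + (1-\lambda)\sigma$ is a section of $Q * \PP'_{\Q}$ on $C$. On the subpolyhedron $(U \cap C) \cup D$ it lifts to $Q * \PP'$, because $\lambda = 1$ on $U$ and $\sigma$ is the constant path on $D$. By step II, this lift extends to a section
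\[
	\lambda' y' + (1-\lambda')\sigma'
\]
of $Q * \PP'$ on the whole $C$. We extend $\lambda'$ and $y'$ to $U$ by $1$ and $y$ respectively.

The open sets $\{\lambda' > 0\}$ and $\{\lambda' < 1\}$ cover $Z$, and the second one is contained in $C$. We subdivide $Z$ so that each simplex lies in one of them, and we call $U'$ and $C_{0}$ the corresponding unions of simplices. The section $y'$ shows that $U'$ is admissible. The section $\sigma'$ is a null-homotopy of $s$ on $C_{0}$, constant on $C_{0} \cap D$. Together with the constant homotopy on $D$, it gives a null-homotopy of $s$ on $C' := C_{0} \cup D$ relative to $D$.
\end{prf}

\begin{prf}[Proof of theorem \ref{ThmSupport}] We can suppose that $Y$ is connected. If $h$ is torsion, we take $U := Z$ and $C := D$. Otherwise, we start from the cover of lemma \ref{LemmaRational} and we apply lemma \ref{LemmaTorsion} to the restrictions of a finite set of homogeneous generators of $K^{\bullet}_{\tau}(Z, D)$.
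\end{prf}

\subsection{From supports to hypersurfaces}

\begin{Theorem}\label{ThmHyper} Let $\Omega$ be a manifold homeomorphic to $M \times \R$, where $M$ is a manifold, possibly with boundary, and let $\tau$ be any twist on $\Omega$. Given finitely many classes $\gamma_{a} \in K^{\bullet}_{\tau, \cpt}(\Omega)$, there is an admissible hypersurface $V \subset \Omega$ such that every $\gamma_{a}$ lies in the image of the charge \eqref{Charge}.
\end{Theorem}

\begin{prf} Up to isomorphism, the twist is pulled back from $M$. We triangulate $M$ and we identify $\R$ with $(0,1)$. For a large enough finite subcomplex $Y \subset M$, with frontier $Y_{0}$, the classes $\gamma_{a}$ are extensions by zero from the open set $Z \setminus D = (Y \setminus Y_{0}) \times (0,1)$. By theorem \ref{ThmSupport} and the exact sequence of the triple $(Z, C, D)$, they are extensions by zero from the open set $O := Z \setminus C$. This set is contained in $U$, hence it is admissible.

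The corresponding classes on $O$ are supported in a compact set $L \subset O$. We choose a smooth function $f \colon \Omega \to I$, compactly supported in $O$ and equal to $1$ near $L$, and a regular value $c \in (0,1)$ of both $f$ and $f\vert_{\partial\Omega}$. We set $P := f^{-1}[c, 1]$ and $V := f^{-1}(c)$. Then $V$ is an admissible hypersurface, and $\gamma_{a}$ is the extension by zero of a class $\gamma'_{a} \in K^{\bullet}_{\tau}(P, V)$.

The image of $\gamma'_{a}$ in $K^{\bullet}_{\tau}(P)$ is the restriction $\gamma_{a}\vert_{P}$. The compact set $P$ lies in a closed subset of $\Omega$ of the form $M \times [b, +\infty)$, whose compactly supported K-theory vanishes. Therefore $\gamma_{a}\vert_{P} = 0$, and $\gamma'_{a} = \delta\beta_{a}$ for some $\beta_{a} \in K^{\bullet-1}_{\tau}(V)$. The connecting morphism $\delta$, followed by extension by zero, is the charge up to sign.
\end{prf}

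Since the K-theory of a closed manifold is finitely generated, we get the following consequence.

\begin{Corollary}\label{CorSingle} For any closed manifold $X$ and any twist $\tau$, there is a single admissible hypersurface $W \subset X \times \R$ such that the push-forward $K^{\bullet}_{\tau}(W) \to K^{\bullet}_{\tau}(X)$ is surjective in both degrees.
\end{Corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Twisted K-homology and K-characters}\label{SecChar}

We return to the setting of section \ref{SecDiff}. We fix $k \geq 1$ and we set
\[
	N := X \times \R^{k}, \qquad\qquad n := d + k.
\]
Every projection to $X$ is denoted by $p$.

\subsection{Embedded cycles}

\begin{Def}\label{DefCycles} A \emph{brane} is a triple $(W, E, \nabla)$, where $W \subset N$ is a hypersurface, $E$ is a $\tau$-twisted bundle on $W$ of everywhere positive rank, and $\nabla$ is a $\T$-twisted connection on $E$. Isomorphic bundles with connection on the same $W$ are identified. We define:
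\begin{itemize}
	\item the group of \emph{cycles} $\hat{Z}_{\G}(N)$, generated by the branes with the relations
	\begin{align*}
		(W, E \oplus E', \nabla \oplus \nabla') &= (W, E, \nabla) + (W, E', \nabla'), \\
		(W \sqcup W', E \sqcup E', \nabla \sqcup \nabla') &= (W, E, \nabla) + (W', E', \nabla');
	\end{align*}
	\item a \emph{cobordism} as a triple $(V, E, \nabla)$ of the same kind in $I \times N$, with boundary
	\[
		\partial(V, E, \nabla) := (V_{1}, E, \nabla) - (V_{0}, E, \nabla), \qquad V_{s} := V \cap (\{s\} \times N);
	\]
	\item the group of \emph{boundaries} $\hat{B}_{\G}(N) \subset \hat{Z}_{\G}(N)$, generated by these differences.
\end{itemize}
\end{Def}

By T3, branes and cobordisms are automatically admissible. They are oriented by their coorientation, with the convention that the oriented boundary of $V$ is $V_{1} - V_{0}$.

Two connections on the same bundle are joined by a cobordism $I \times W$. Hence, by T3, an admissible hypersurface $W \subset N$ and a class $\beta \in K^{0}_{\tau}(W)$ define an element
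\[
	[W, \beta] \in \hat{Z}_{\G}(N)/\hat{B}_{\G}(N),
\]
obtained by writing $\beta$ as a difference of two bundles of positive rank. This symbol is additive in $\beta$ and under disjoint union. Applying T3 to a cobordism, we get
\begin{equation}\label{Cobordism}
	[V_{0}, \beta\vert_{V_{0}}] = [V_{1}, \beta\vert_{V_{1}}]
\end{equation}
for every admissible hypersurface $V \subset I \times N$ and every $\beta \in K^{0}_{\tau}(V)$. In particular, the symbol is invariant under isotopy, the class being transported along the trace of the isotopy. We use this to identify parallel copies of a hypersurface.

\begin{Lemma}\label{LemmaLocal} Let $O \subset N$ be an admissible open set, $W \subset O$ a hypersurface and $\beta \in K^{0}_{\tau}(W)$. If the charge of $\beta$ vanishes in $K^{1}_{\tau, \cpt}(O)$, then $[W, \beta] = 0$.
\end{Lemma}

\begin{prf} Let $P \subset O$ be a compact submanifold of codimension $0$, with $\partial P$ cooriented inwards, and let $\xi \in K^{0}_{\tau}(P)$. The graph of a boundary defining function $P \to [0,1)$ is an admissible hypersurface of $I \times N$. Hence \eqref{Cobordism} gives
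\begin{equation}\label{Bounding}
	[\partial P, \xi\vert_{\partial P}] = 0.
\end{equation}
Let $A = W \times [-1, 1] \subset O$ be a tubular neighbourhood, with interior $A^{\circ}$ and boundary $W_{+} \sqcup W_{-}$. Applying \eqref{Bounding} to $A$, we see that reversing the coorientation of $W$ changes the sign of $[W, \,\cdot\,]$.

We now consider the exact sequence
\[
	K^{0}_{\tau, \cpt}(O \setminus A^{\circ}) \overset{\delta}\longrightarrow K^{1}_{\tau, \cpt}(A^{\circ}) \longrightarrow K^{1}_{\tau, \cpt}(O).
\]
Up to sign, $\delta\xi$ is the suspension of $\xi_{+} - \xi_{-}$, where $\xi_{\pm} := \xi\vert_{W_{\pm}}$. By hypothesis, there is then a class $\xi$ such that $\beta = \xi_{+} - \xi_{-}$. We choose a compact submanifold $P \subset O \setminus A^{\circ}$ of codimension $0$, with $\partial P = W_{+} \sqcup W_{-} \sqcup W'$, so large that $\xi$ vanishes on $W'$. The inward coorientation agrees with that of $W$ on $W_{+}$, and is opposite to it on $W_{-}$. Thus \eqref{Bounding} reads $[W, \xi_{+}] - [W, \xi_{-}] = 0$.
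\end{prf}

\subsection{Twisted K-homology}

\begin{Theorem}\label{ThmHomology} The charge induces an isomorphism
\[
	q \colon \hat{Z}_{\G}(N)/\hat{B}_{\G}(N) \overset{\simeq}\longrightarrow K^{1}_{\tau, \cpt}(N) \simeq K_{n-1}(X, \zeta).
\]
\end{Theorem}

\begin{prf} The charge is additive. The charge of a cobordism is a class in $K^{1}_{\tau, \cpt}(I \times N)$ that restricts to the charges of its two ends, hence these coincide and $q$ is well defined. Since $k \geq 1$, surjectivity follows from theorem \ref{ThmHyper}. We prove injectivity in three steps.

\texttt{Step I.} \emph{Reduction to one hypersurface.} Finitely many hypersurfaces can be made disjoint by translations in $\R^{k}$. Therefore, an element of the kernel has the form $[W, \beta]$. We fix a tubular neighbourhood $W \times (-3, 3)$ and we set $A^{\circ} := W \times (-1, 1)$, which is an admissible open set. Let $\gamma \in K^{1}_{\tau, \cpt}(A^{\circ})$ be the charge of $\beta$ in $A^{\circ}$. By hypothesis, its extension by zero to $N$ vanishes.

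\texttt{Step II.} \emph{A topological null-cobordism.} We consider the following open subsets of $[0,1) \times N$:
\[
	\Omega_{1} := \bigl((0,1) \times N\bigr) \cup \bigl(\{0\} \times A^{\circ}\bigr), \qquad\qquad \Omega := \Omega_{1} \setminus \bigl([0,1) \times W\bigr).
\]
The connecting morphism of the closed subset $\{0\} \times A^{\circ} \subset \Omega_{1}$ takes values in $K^{0}_{\tau, \cpt}((0,1) \times N) \simeq K^{1}_{\tau, \cpt}(N)$. Up to sign, it is the extension by zero, as one sees by naturality with respect to $\Omega_{1} \subset [0,1) \times N$. Hence $\gamma$ is the restriction of a class $\tilde{\gamma}_{1} \in K^{1}_{\tau, \cpt}(\Omega_{1})$. The closed subset $[0,1) \times W$ has vanishing compactly supported K-theory, so $\tilde{\gamma}_{1}$ is the extension by zero of a class $\tilde{\gamma} \in K^{1}_{\tau, \cpt}(\Omega)$.

We claim that $\Omega$ is homeomorphic to $(0,1) \times (N \setminus A^{\circ})$. The two spaces coincide away from $W \times (-2, 2)$. On each side of $W$, let $u$ be the absolute value of the normal coordinate. The part of $\Omega$ where $u \leq 2$ is the product of $W$ and of the plane region
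\[
	\Sigma := \{(s, u) : 0 < s < 1, \; 0 < u \leq 2\} \cup \{(0, u) : 0 < u < 1\}.
\]
This is a closed rectangle with two disjoint closed arcs of its boundary removed. Hence there is a homeomorphism $\Sigma \approx (0,1) \times [1, 2]$ which is the identity on the edge $u = 2$, and the claim follows.

\texttt{Step III.} \emph{An admissible null-cobordism.} By theorem \ref{ThmHyper}, the class $\tilde{\gamma}$ is the charge of a class $\beta' \in K^{0}_{\tau}(V)$, where $V \subset \Omega$ is an admissible hypersurface. As a hypersurface of $I \times N$, it has $V_{1} = \emptyset$ and $V_{0} \subset A^{\circ} \setminus W$. By \eqref{Cobordism}, we have $[V_{0}, \beta'\vert_{V_{0}}] = 0$.

The charge commutes with the restriction to the boundary, so the charge of $\beta'\vert_{V_{0}}$ in $A^{\circ}$ is $\gamma$. Thus the hypersurface $W \sqcup V_{0}$, with the class $(\beta, -\beta'\vert_{V_{0}})$, has zero charge in the admissible open set $A^{\circ}$. Lemma \ref{LemmaLocal} gives $[W, \beta] = [V_{0}, \beta'\vert_{V_{0}}] = 0$.
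\end{prf}

\begin{Rmk} \emph{Some relations among charges are usually explained by instantons on which $H$ is not exact, as in the decay of D0-branes on $S^{3}$ \cite{MMS}. These are not cobordisms in the sense of definition \ref{DefCycles}. Theorem \ref{ThmHomology} shows that all such relations follow anyway from anomaly-free embedded cobordisms and from the splitting of a stack into its summands.}
\end{Rmk}

\subsection{Twisted K-characters}

\begin{Def}\label{DefChar} An \emph{embedded K-character} is a pair $(\chi, \omega)$, formed by a homomorphism $\chi \colon \hat{Z}_{\G}(N) \to \R/\Z$ and a form $\omega \in \Omega^{n \bmod 2}(X)$, such that
\begin{equation}\label{Stokes}
	\chi\bigl(\partial(V, E, \nabla)\bigr) = \int_{V} \ch(\nabla) \wedge p^{*}(\Td \wedge \omega) \mod \Z
\end{equation}
for every cobordism. We denote the group of these pairs by $\check{K}_{\G}(N)$.
\end{Def}

Only finite-dimensional objects appear in this definition, and $\omega$ is not assumed to be closed.

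\begin{Lemma}\label{LemmaCurv} Let $(\chi, \omega)$ be an embedded K-character. Then $\omega$ is determined by $\chi$, it is $d_{H}$-closed, and its pairing with $K^{d-n}_{\tau, \cpt}(X)$ takes integral values.
\end{Lemma}

\begin{prf} On a small ball, lying over one set $U_{i}$ of the cover, the trivial line bundle with any potential $A$ is a twisted bundle with connection. Its Chern form is $e^{\F}$, where $\F = B_{i} + dA$, and the value of $\F$ at a given point is arbitrary.

Let $\mu$ be a form on such a ball, of the same parity as the dimension. Suppose that $\int_{\mathbb{B}} e^{\F} \wedge \mu \in \Z$ for every such $\F$ and every smaller ball $\mathbb{B}$. Then $\mu = 0$. In fact, the integral is continuous in the radius and tends to zero with it, so it always vanishes. Hence the top-degree component of $e^{\F} \wedge \mu$ vanishes at each point. The exponentials of $2$-forms span the even exterior algebra, and the assertion follows.

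We apply \eqref{Stokes} to $V = \partial\mathbb{B}$, where $\mathbb{B}$ is a small ball in $(0,1) \times N$. Since $V$ has no boundary and $d\F = H$, we get
\[
	\int_{\mathbb{B}} e^{\F} \wedge p^{*}(\Td \wedge d_{H}\omega) = \int_{\partial\mathbb{B}} e^{\F} \wedge p^{*}(\Td \wedge \omega) \in \Z.
\]
As $\Td$ is invertible and $p$ is a submersion, $d_{H}\omega = 0$. If $\chi = 0$, we apply \eqref{Stokes} to the graph of a boundary defining function of a small ball $\mathbb{B} \subset N$. We get $\int_{\mathbb{B}} e^{\F} \wedge p^{*}(\Td \wedge \omega) \in \Z$, hence $\omega = 0$. By linearity, $\chi$ determines $\omega$.

Finally, by theorem \ref{ThmHyper} and T3, the group $K^{d-n}_{\tau, \cpt}(X) \simeq K^{1}_{\tau, \cpt}((0,1) \times N)$ is generated by the charges of cobordisms without boundary. For each of them the pairing is \eqref{RealPairing} up to sign, and this is an integer by \eqref{Stokes}.
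\end{prf}

We can now prove the main result.

\begin{Theorem}\label{ThmMain} Let $X$ be any oriented $d$-manifold without boundary, let $\G$ be any Deligne $2$-cocycle on $X$, and let $k \geq 1$. There is an isomorphism
\[
	\CS \colon \hat{K}^{d+k}_{\G}(X) \overset{\simeq}\longrightarrow \check{K}_{\G}(X \times \R^{k}), \qquad \hat{\alpha} \mapsto \bigl(\chi_{\hat{\alpha}}, R(\hat{\alpha})\bigr),
\]
where
\begin{equation}\label{Holonomy}
	\chi_{\hat{\alpha}}(W, E, \nabla) := \int_{W} [E, \nabla] \cdot p^{*}\hat{\alpha}.
\end{equation}
\end{Theorem}

\begin{prf} By D2 and D3, formula \eqref{Holonomy} defines a homomorphism on $\hat{Z}_{\G}(N)$ that satisfies \eqref{Stokes} with $\omega = R(\hat{\alpha})$.

We start from the flat part. By definition, the characters with $\omega = 0$ are the homomorphisms $\hat{Z}_{\G}(N)/\hat{B}_{\G}(N) \to \R/\Z$. By theorem \ref{ThmHomology}, they form the group $\Hom(K^{d-n+1}_{\tau, \cpt}(X), \R/\Z)$. On the other side, the classes with $R(\hat{\alpha}) = 0$ form the group $K^{n-1}_{\zeta}(X; \R/\Z)$, by D1. By D2 and D3, the restriction of $\CS$ to them is the isomorphism \eqref{Duality}, up to sign. Since the kernel of $\CS$ consists of flat classes, it follows in particular that $\CS$ is injective.

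Now let $(\chi, \omega)$ be any character. By lemma \ref{LemmaCurv} and \eqref{Duality}, the form $\omega$ is $d_{H}$-closed and its image in $K^{n}_{\zeta}(X; \R/\Z)$ vanishes. By D1, there is a class $\hat{\alpha}$ such that $R(\hat{\alpha}) = \omega$. The difference $(\chi, \omega) - \CS(\hat{\alpha})$ is a flat character, hence it lies in the image of $\CS$. Thus $\CS$ is surjective.
\end{prf}

\paragraph{Dependence on the cocycle.} As usual \cite{AS1, BN}, we have fixed the cocycle $\G$ on $X$. Every Chan-Paton bundle is twisted by a pull-back of the same cocycle $\T$, so no choice has to be made on the world-volumes. A cochain relating $\G$ to a cohomologous cocycle $\G'$ is a twisted line bundle with connection on $X$. Tensoring the Chan-Paton bundles with its dual identifies the two groups of cycles and preserves the Chern forms. Hence it induces an isomorphism $\check{K}_{\G}(N) \simeq \check{K}_{\G'}(N)$.

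Two such cochains differ by a flat line bundle on $X$. Therefore, if $H_{1}(X; \Z) = 0$, the group of embedded characters depends canonically on the Deligne class alone. We recover in this way the canonicity obtained in \cite{FRB}, with no condition on the fundamental group of the cycles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{D-brane charges and Wess-Zumino action}\label{SecBranes}

\subsection{Reconstructing the Ramond-Ramond fields}

When $\hat{\alpha}$ represents the Ramond-Ramond fields, the holonomy \eqref{Holonomy} is the Wess-Zumino action of the brane. Theorem \ref{ThmMain} says that every additive function on embedded branes, which varies along embedded cobordisms according to \eqref{Stokes}, is the Wess-Zumino action of a unique field. In ten dimensions, $k = 1$ describes the fields with odd field strengths and $k = 2$ those with even field strengths. The factor $\R^{k}$ is an auxiliary device, and we do not attach a dynamical meaning to it. For compact space-times, one world-volume is enough.

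\begin{Corollary} Let $X$ be closed and let $k \geq 1$. There are a hypersurface $W \subset X \times \R^{k}$ and finitely many twisted bundles with connection on it, such that every class in $\hat{K}^{d+k}_{\G}(X)$ is determined by its curvature and by its holonomy on these branes.
\end{Corollary}

\begin{prf} By theorem \ref{ThmHyper} and T3, we can choose these branes so that their charges generate the finitely generated group $K^{1}_{\tau, \cpt}(N)$. Two classes with the same data differ by a flat class that pairs trivially with all of the generators, hence they coincide by \eqref{Duality}.
\end{prf}

\subsection{The auxiliary directions are necessary}

Let us consider a closed submanifold of $X$, of any codimension, with a Chan-Paton bundle of finite rank. Its tubular neighbourhood is admissible, so its charge is the extension by zero of a class on an admissible open set. The following proposition shows that such charges are not enough.

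\begin{Prop}\label{PropSharp} For each $m \in \{1, 2\}$ there are a closed spin manifold $X$, a twist $\tau$ and a class in $K^{m}_{\tau}(X)$ which is not a sum of classes extended by zero from admissible open subsets of $X$. The manifold can be chosen ten-dimensional for $m = 1$, and simply connected for $m = 2$.
\end{Prop}

\begin{prf} We first construct a finite complex $Y$, attaching one cell to $S^{m} \vee S^{3}$ along a class $f$. We call $\iota_{m}$ and $\iota_{3}$ the inclusions of the spheres.
\begin{itemize}
	\item For $m = 1$ we have $\pi_{3}(S^{1} \vee S^{3}) = \Z[v^{\pm 1}]\,\iota_{3}$, where $v$ is the action of $\iota_{1}$. We attach a $4$-cell along $f := (v-1)^{2}\iota_{3}$.
	\item For $m = 2$ we attach an $8$-cell along the Whitehead product $f := [[\iota_{2}, \iota_{3}], [\iota_{2}, \iota_{3}]]$.
\end{itemize}
The cellular boundary maps vanish. Let $z \in H^{m}(Y; \Z)$ and $h \in H^{3}(Y; \Z)$ be the generators, and let $\tau$ be a twist with class $h$.

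\texttt{Step I.} \emph{The class.} In the Atiyah-Hirzebruch spectral sequence we have $d_{3} = Sq^{3}_{\Z} - h$ \cite[Section 4]{AS2}. In particular $d_{3}(1) \neq 0$, so every even class has rank zero. Hence the leading term defines a homomorphism $\ell \colon K^{m}_{\tau}(Y) \to H^{m}(Y; \Z)$, compatible with restrictions.

The class $z$ survives. For $m = 2$, this is because $Y$ has no odd cohomology above degree $3$. For $m = 1$, the only possible differential is $d_{3}z = -hz$. The value of $hz$ on the $4$-cell is additive in the attaching class and invariant under the action of $v$. Thus it takes the same value for $v(v-1)\iota_{3}$ and for $(v-1)\iota_{3}$, and it vanishes for $f$. In both cases we get a class $\alpha \in K^{m}_{\tau}(Y)$ with $\ell(\alpha) = z$.

\texttt{Step II.} \emph{A class extended by zero from an admissible open subset of $Y$ has $\ell = 0$.} Otherwise, after triangulating, we can write $Y = Y_{1} \cup Y_{2}$, where $h\vert_{Y_{1}} = 0$ and $z\vert_{Y_{2}} = 0$ in rational cohomology. We represent $z$ by a map to $K(\Q, m)$ that sends $Y_{2}$ to the base point, and $h$ by a map to $K(\Q, 3)$ that sends $Y_{1}$ to the base point. Together they give a map
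\[
	g \colon Y \to K(\Q, m) \vee K(\Q, 3).
\]
We show that $g_{*}f \neq 0$, which is impossible since $f$ bounds in $Y$.

For $m = 1$, the third homotopy group of the wedge is the rational group ring of $\Q$, which is an integral domain. The element $g_{*}\iota_{3}$ has augmentation $1$, and $g_{*}\iota_{1}$ is non-trivial. Hence $g_{*}f = (g_{*}\iota_{1} - 1)^{2}\, g_{*}\iota_{3} \neq 0$.

For $m = 2$, the classes $g_{*}\iota_{2}$ and $g_{*}\iota_{3}$ are the fundamental classes of the two summands. The homotopy fibre of the inclusion of the wedge in the product is the join $K(\Q, 1) * K(\Q, 2)$, and its homotopy groups inject into those of the wedge. This join is a wedge of rational spheres. The lowest one has dimension $4$ and represents $[g_{*}\iota_{2}, g_{*}\iota_{3}]$. The Whitehead square of the generator of $\pi_{4}(S^{4})$ has infinite order, hence $g_{*}f \neq 0$.

\texttt{Step III.} \emph{The manifold.} We replace $Y$ by a homotopy equivalent finite polyhedron of the same dimension, embedded in $\R^{10}$ for $m = 1$ and in $\R^{18}$ for $m = 2$. Let $X$ be the double of a smooth regular neighbourhood. It is closed and stably parallelizable, it is simply connected for $m = 2$, and it retracts onto $Y$. We pull back $\tau$ and $\alpha$ along the retraction. A decomposition of the resulting class as in the statement would restrict to one of $\alpha$ on $Y$, and step II would give $\ell(\alpha) = 0$, a contradiction.
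\end{prf}

In these backgrounds, the charges of the finite-rank branes embedded in $X$ generate a proper subgroup. By \eqref{Duality}, there is a non-zero flat Ramond-Ramond field whose Wess-Zumino action vanishes on all of them. For $m = 2$ this happens within the class of manifolds considered in \cite{FRB}.

It follows that one auxiliary direction is optimal in corollary \ref{CorSingle}. In theorems \ref{ThmHomology} and \ref{ThmMain} the parity of $k$ is fixed by the degree, so $k = 1$ and $k = 2$ are the least values that work for every $X$. We do not know whether, in the degree that requires $k = 2$, the hypersurfaces could be replaced by branes of higher codimension in $X \times \R$.

\subsection{Comparing the two descriptions}

Table \ref{TableComp} summarizes the differences between the characters of \cite{FRB} and the embedded ones.

\begin{table}[h!]
\centering
\begin{tabular}{|l|l|l|}
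	\hline
	& \textbf{Characters of \cite{FRB}} & \textbf{Embedded characters} \\ \hline
	\textbf{Space-time} & Compact, simply connected & Any oriented manifold \\ \hline
	\textbf{Cycles} & Maps to $X$, in every dimension & Hypersurfaces of $X \times \R^{k}$, $k = 1, 2$ \\ \hline
	\textbf{Gauge data} & Any twisted differential class & Finite-rank bundle with connection \\ \hline
	\textbf{Relations} & Additivity and Gysin maps & Additivity \\ \hline
	\textbf{Stokes formula} & On abstract cobordisms & On embedded cobordisms \\ \hline
\end{tabular}
\caption{The two descriptions of twisted differential K-theory.}\label{TableComp}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
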